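\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cD}{\mathcal D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\mS}{\mathfrak S}
\newcommand{\HH}{\mathfrak H}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\HE}{\operatorname{HE}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Rub}{\operatorname{Rub}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\eq}{\mathrm{eq}}

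\title[Negative contact orders and a cotangent line insertion]{Higher genus relative Gromov--Witten cycles via a cotangent line insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fan, Wu and You that compares, in all genera, the Gromov--Witten cycles of root stacks with relative cycles with negative contact orders. The main step is an identity between Hurwitz--Hodge classes and double ramification cycles. We read it off from a single localization formula, after inserting a power of the cotangent line class of the target.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $X$ be a smooth projective variety and $D\subset X$ a smooth divisor. Curves with prescribed tangency to $D$ can be counted with relative stable maps \cite{Li1,Li2}, or with orbifold stable maps to the $r$th root stack $X_{D,r}$. In genus zero the two counts agree for large $r$, by Abramovich--Cadman--Wise \cite{ACW} and Tseng--You \cite{TY}. In higher genus the orbifold count is a polynomial in $r$ whose constant term is the relative count \cite{TY}.

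Fan, Wu and You extended the comparison to markings of age close to $1$, which play the role of negative contact orders. They treated genus zero in \cite{FWY0} and all genera in \cite{FWY}. Their main theorem \cite[Theorem 3.13]{FWY} says that the normalized orbifold cycle is a polynomial in $r$, and that its constant term is an explicit sum of relative and rubber cycles over bipartite graphs. This paper gives a shorter proof of that theorem, with no added hypotheses. It is restated as Theorem \ref{thm:main}.

\subsection{Relative Gromov--Witten theory}

The proof in \cite{FWY} has two parts. The first uses degeneration and localization to write the orbifold cycle as a graph sum with Hurwitz--Hodge classes at the vertices. We keep this reduction and write it out in Section \ref{sec:match}. The second part, where the difficulty lies, shows that these vertex terms have no pole at $r=0$ and computes their constant terms. This is the part we replace.

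We use the standard degeneration, boundary and localization formulas, recalled in Section \ref{sec:formulas}. We also use the polynomiality of Janda--Pandharipande--Pixton--Zvonkine, recalled in Proposition \ref{prop:JPPZ}. All four are already inputs to the original proof. No result of \cite{TY,FWY0,FWY} is assumed.

Other approaches to negative contact orders go through the universal target $[\mathbb A^1/\mathbb G_m]$. Battistella--Nabijou--Ranganathan \cite{BNR} compare root stacks with punctured maps in genus zero. Wang \cite{Wang}, building on Crumplin \cite{Cr}, does so in genus one, and relies on \cite{FWY} for the graph sum. We know of no earlier proof of the full theorem other than the original one.

\subsection{Double ramification cycles}

The vertex terms are computed by \cite[Theorem 4.1]{FWY}, which is Theorem \ref{thm:HH} below. It relates Hurwitz--Hodge classes to powers of the cotangent line class $\Psi_\infty$ on the double ramification (DR) cycle. It is also the computation to which Chiodo and Holmes reduce the Hodge--DR conjecture \cite{CH}. The original proof has four stages:
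\begin{enumerate}
\item a cycle version of \cite{TY} for a $\Pp^1$-bundle, proved by degenerating two targets and localizing on two moduli spaces;
\item an extension of this to families over a base;
\item a passage to equivariant Chow groups by finite-dimensional approximation;
\item localization on two further moduli spaces, and a comparison of residues.
\end{enumerate}
None of these is needed here. We work with maps to a $\Pp^1$-bundle with a root along the zero section, relative to the infinity section. Their moduli space carries an equivariant class that restricts to the equivariant parameter $t$ where the target is not expanded, and to $\Psi_\infty$ on all other fixed loci. We insert its $k$th power in the localization formula and take the coefficient of $t^{-1}$. Modulo $r$ only two terms remain, and their cancellation is the theorem.

The closest earlier argument is the proof of Pixton's formula in \cite{JPPZ1,JPPZ2}, which is the case $k=0$. The moduli space and the comparison of the exponents of $r$ and $t$ are taken from there. Bae \cite[Section 3]{Bae} observed that multiplying the same relation by powers of $t$ gives the DR relations. Cotangent lines of the target are a familiar tool of the rubber calculus \cite{GV,Katz,MP}. What we add is their use to separate the fixed loci in this relation.

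\section{Relative and orbifold Gromov--Witten theories}

We work over $\C$, with rational Chow groups. A class depending on $r$ is a \emph{polynomial in $r$} if it agrees with one for $r\gg1$. It is $O(r)$ if, in addition, the constant term is zero. Rational functions of $t$ are expanded in $t^{-1}$; the expansions are finite for dimension reasons. The coefficient of $t^b$ is written $[\,\cdot\,]_{t^b}$.

\subsection{Relative theory}

A \emph{topological type} $\Gamma=(g,n,\beta,\rho,\vec\mu)$ consists of a genus $g$, a class $\beta\in H_2(X,\Z)$, a number $n$ of interior markings, and nonzero integers $\mu_1,\dots,\mu_\rho$ with sum $\int_\beta D$. We assume that $\beta\ne0$ or $2g-2+n+\rho>0$. We draw $\Gamma$ as a vertex with $n$ \emph{legs} and $\rho$ \emph{roots} of weights $\mu_i$. Let $\rho_-$ be the number of negative weights, and put
\[
B_\Gamma=\bM_{g,n+\rho}(X,\beta)\times_{X^\rho}D^\rho .
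\]

An \emph{admissible graph} $\Xi$ is a finite, possibly empty, set of such vertices with positive weights. It determines a moduli space $\bM^\bullet_\Xi(X,D)$ of relative stable maps with possibly disconnected domains. Let $B_\Xi$ be the product of the spaces $B$ of its vertices. Throughout, $\tau$ denotes the map to a space $B$ that forgets relative and orbifold structures and stabilizes. Put
\[
\Rel_\Xi(\gamma)=\tau_*\big(\gamma\cap[\bM^\bullet_\Xi(X,D)]^\vir\big)\in A_*(B_\Xi).
\]

Let $L=N_{D/X}$. The normal bundle of the relative divisor in the universal expanded target is $L\boxtimes\LL^\vee$, where $\LL$ is a line bundle on the moduli space, the \emph{cotangent line of the target}. Set $\Psi=c_1(\LL)$. Contracting the expansion gives a section of $\LL$ that vanishes exactly where the target is expanded.

\subsection{Rubber theory}

Let $P=\Pp_D(L\oplus\mathcal O)$. Its sections $D_0$ and $D_\infty$ have normal bundles $L$ and $L^\vee$.

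\begin{defn}
A \emph{graph of type $0$} is a vertex $v$ with a genus $g(v)$, a class $b(v)\in H_2(D,\Z)$, legs, and roots with nonzero integer weights. It is required to be \emph{balanced}: the weights add up to $\int_{b(v)}c_1(L)$. Roots of positive weight are \emph{$0$-roots}, and the others are \emph{$\infty$-roots}. The set $\HE_\infty(v)$ of $\infty$-roots is divided into a set $\HE_n(v)$ of \emph{node type} and a set $\HE_m(v)$ of \emph{marking type}. We write $d_h$ for the absolute value of the weight of a root $h$.

The vertex is \emph{stable} if $b(v)\neq0$ or it has more than $2-2g(v)$ half-edges. It is \emph{trivial} if $g(v)=0$, $b(v)=0$, and its only half-edges are one $0$-root and one $\infty$-root of node type.

A \emph{layer} is a finite, possibly empty, set of stable or trivial graphs of type $0$. A \emph{rubber graph} is a layer with at least one stable vertex and no root of marking type.
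\end{defn}

For stable $v$, let $B_v$ be the space of stable maps to $D$ of genus $g(v)$ and class $b(v)$, marked by the half-edges of $v$. For trivial $v$, let $B_v=D$. For a layer $\Theta$, let $B_\Theta=\prod_v B_v$. If $v$ is stable and $h\in\HE_\infty(v)$, set
\[
p_h=d_h\psi_h-\ev_h^*c_1(L)\in A^1(B_v).
\]
Pullbacks of $p_h$ are denoted by the same symbol.

A rubber graph $\Lambda$ determines a space $\bM^{\bullet\sim}_\Lambda(D)$ of rubber maps. Its $0$-roots and $\infty$-roots record contact orders along $D_0$ and $D_\infty$. In the universal target these divisors have normal bundles $L\boxtimes\LL_0^\vee$ and $L^\vee\boxtimes\LL_\infty^\vee$. Set $\Psi_0=c_1(\LL_0)$, $\Psi_\infty=c_1(\LL_\infty)$, and
\[
\Rub_\Lambda(\gamma)=\tau_*\big(\gamma\cap[\bM^{\bullet\sim}_\Lambda(D)]^\vir\big)\in A_*(B_\Lambda).
\]
For any single stable $v$, we define $\bM^\sim_v(D)$ and $\Rub_v$ by treating all $\infty$-roots alike. Thus $\Rub_v(1)$ is the DR cycle with target $(D,L)$.

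\subsection{Orbifold theory of root stacks and gerbes}

We use orbifold stable maps as in \cite{AGV}, without trivializing the gerbes at the markings. A leg stands for an untwisted marking. A root of weight $\mu$ stands for a marking of age $\mu/r$ if $\mu>0$, and of age $(r+\mu)/r$ if $\mu<0$. For $r\gg1$ this defines $\bM_\Gamma(X_{D,r})$.

Let $P_{D_0,r}$ be the $r$th root stack of $P$ along $D_0$, and let $\cD_0=\sqrt[r]{D/L}$ be the gerbe over $D_0$. For a stable graph $v$ of type $0$, the same rule defines $\bM_v(\cD_0)$. Let $\pi$ be its universal curve and $\mathcal L_r$ the pullback of the universal $r$th root of $L$. By Riemann--Roch and balancing, $-R\pi_*\mathcal L_r$ has rank $g(v)-1+|\HE_\infty(v)|$. Define
\begin{align}
\kappa_j(v)&=\tau_*\big(c_j(-R\pi_*\mathcal L_r)\cap[\bM_v(\cD_0)]^\vir\big)\in A_*(B_v),\notag\\
H_v&=\prod_{h\in\HE_\infty(v)}\frac{t}{t-p_h}\;\sum_{j\geq0}\Big(\frac tr\Big)^{g(v)-1-j}\kappa_j(v).\label{eq:H}
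\end{align}
The $\kappa_j(v)$ are the \emph{Hurwitz--Hodge classes} of $v$.

Finally, a layer $\Theta$ determines a space $\bM^\bullet_\Theta(P_{D_0,r},D_\infty)$. Here the roots of node type are relative markings along $D_\infty$, and the other roots are orbifold markings. The curve class of a component in $P$ is fixed by $b(v)$ and the contact orders along $D_\infty$. Let $\C^*$ scale the fibers of $P$, with weight $t$ on the normal bundle of $D_0$. Let $\rho_-(\Theta)$ be the number of roots of marking type. For an equivariant class $\gamma$, put
\begin{equation}\label{eq:Z}
Z_\Theta(\gamma)=r^{\rho_-(\Theta)}\,\tau_*\big(\gamma\cap[\bM^\bullet_\Theta(P_{D_0,r},D_\infty)]^{\vir,\eq}\big)\in A_*(B_\Theta)[t].
\end{equation}
There are no negative powers of $t$, because $\tau$ is proper and $\C^*$ acts trivially on $B_\Theta$. The coefficient of $t^0$ is the non-equivariant class.

\section{Relative theory with negative contact orders in all genera}

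\subsection{Relative theory as a graph sum}

We recall the graph sum of \cite{FWY0,FWY}. An \emph{admissible bipartite graph} $\fG$ of type $\Gamma$ consists of:
\begin{enumerate}
\item a set $\mS_0$ of stable graphs of type $0$;
\item an admissible graph $\Gamma^\infty$, whose roots are divided into node type and marking type;
\item a set $E$ of edges, which matches the roots of node type in $\mS_0$ bijectively with those in $\Gamma^\infty$, matched roots having opposite weights;
\item a bijection of the remaining half-edges with those of $\Gamma$, preserving legs and weights.
\end{enumerate}
The graph must be connected, its curve classes must add up to $\beta$, and its genera must add up to $g-h^1(\fG)$. One of the two sides may be empty. Let $\mathcal B_\Gamma$ be the set of isomorphism classes of such graphs. Set
\[
\bM_\fG=\prod_{v\in\mS_0}\bM_v^\sim(D)\times_{D^{E}}\bM^\bullet_{\Gamma^\infty}(X,D).
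\]
Its virtual class is $\Delta^!$ of the product of the virtual classes, where $\Delta$ is the diagonal of $D^E$. Stabilizing and gluing gives $\mathfrak t_\fG\colon\bM_\fG\to B_\Gamma$.

For $v\in\mS_0$, let $\sigma_i$ be the $i$th elementary symmetric function of the classes $p_h$, $h\in\HE_\infty(v)$. Put $c(l)=\sum_{i=0}^l(-1)^i\sigma_i\Psi_\infty^{l-i}$ and
\[
C_v(t)=\frac{\sum_{l\geq0}c(l)\,t^{|\HE_\infty(v)|-1-l}}{\prod_{h\in\HE_n(v)}(t-p_h)/d_h},
\qquad
C_\fG=\Big[\frac{t}{t+\Psi}\prod_{v\in\mS_0}C_v(t)\Big]_{t^0}.
\]
The numerator of $C_v(t)$ is the expansion of $\prod_{h\in\HE_\infty(v)}(t-p_h)/(t-\Psi_\infty)$. Hence
\begin{equation}\label{eq:Cv}
C_v(t)=\prod_{h\in\HE_n(v)}d_h\cdot\frac{\prod_{h\in\HE_m(v)}(t-p_h)}{t-\Psi_\infty}.
\end{equation}

\begin{defn}
The \emph{relative Gromov--Witten cycle} of type $\Gamma$ is
\[
\mathfrak c_\Gamma(X/D)=\sum_{\fG\in\mathcal B_\Gamma}\frac1{|\Aut(\fG)|}(\mathfrak t_\fG)_*\big(C_\fG\cap[\bM_\fG]^\vir\big)\in A_*(B_\Gamma).
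\]
\end{defn}

\subsection{Relative theory as a limit of orbifold theory}

\begin{thm}[{\cite[Theorems 3.1 and 3.13]{FWY}}]\label{thm:main}
For every topological type $\Gamma$, the class
\[
r^{\rho_-}\tau_*[\bM_\Gamma(X_{D,r})]^\vir\in A_*(B_\Gamma)
\]
is a polynomial in $r$ for $r\gg1$, and its constant term is $\mathfrak c_\Gamma(X/D)$.
\end{thm}

If $\rho_-=0$, each $C_v(t)$ has only negative powers of $t$, so only the graph with $\mS_0=\emptyset$ contributes. This case is the cycle form of \cite{TY}.

\subsection{Gluing notation and standard formulas}\label{sec:formulas}

Let $\Theta$ be a layer whose roots of node type are numbered $1,\dots,\ell$ and have weights $-d_1,\dots,-d_\ell$. Let $\Xi$ be an admissible graph or a rubber graph whose positive roots are numbered $1,\dots,\ell$ and have weights $d_1,\dots,d_\ell$. Join the roots with equal numbers. Then contract each connected component to one vertex, adding the curve classes, and adding the genera and the first Betti number. Call the result $\Theta\circ\Xi$. For $\alpha\in A_*(B_\Theta)$ and $\alpha'\in A_*(B_\Xi)$, define
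\[
\alpha*\alpha'=\frac{d_1\cdots d_\ell}{\ell!}\;\mathrm{gl}_*\Delta^!(\alpha\times\alpha')\in A_*(B_{\Theta\circ\Xi}),
\]
where $\mathrm{gl}\colon B_\Theta\times_{D^\ell}B_\Xi\to B_{\Theta\circ\Xi}$ glues stable maps. Gluing on a trivial vertex only renames a marking. The operation $*$ is associative, since Gysin maps commute with each other and with proper pushforward.

A sum over $\Theta\circ\Xi=\Gamma$ runs over isomorphism classes of pairs with numbered roots and effective curve classes. In these sums $\Theta$ denotes a layer, $\Lambda$ a rubber graph and $\Xi$ an admissible graph. All our graphs come from splitting a connected type, so each has at most one vertex or has a labelled half-edge at every vertex. In particular they have no automorphisms.

These sums are finite and their index sets do not depend on $r$. Indeed, only finitely many effective classes occur, and balancing on the second factor then bounds $d_1+\dots+d_\ell$. On an orbifold curve the ages force the first factor to be balanced modulo $r$. By the same bound, it is balanced for $r\gg1$.

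\subsubsection*{Degeneration}
Take the deformation of $X$ to the normal cone of $D$, and extract an $r$th root along the proper transform of $D\times\mathbb A^1$. This degenerates $X_{D,r}$ to $P_{D_0,r}\cup_D X$. The degeneration formula \cite{Li2,AF}, in cycle form and pushed forward to $B_\Gamma$, reads
\begin{equation}\label{eq:deg}
r^{\rho_-}\tau_*[\bM_\Gamma(X_{D,r})]^\vir=\sum_{\Theta\circ\Xi=\Gamma}[Z_\Theta(1)]_{t^0}*\Rel_\Xi(1).
\end{equation}
Here $\rho_-(\Theta)=\rho_-$, since all orbifold markings lie on $P_{D_0,r}$.

\subsubsection*{The boundary}
The section of $\LL$ cuts out the maps that split into a rubber map and a relative map. Accordingly, $\Psi\cap[\bM_\Xi^\bullet(X,D)]^\vir$ is the sum, over $\Lambda\circ\Xi'=\Xi$, of the glued virtual classes with coefficients $d_1\cdots d_\ell/\ell!$. This is Katz's formula for the line bundle $\mathrm{Dil}$ \cite{Katz}; see also \cite[Section 6]{Katz2}. On each piece the relative divisor is the divisor $D_0$ of the rubber, so $\Psi$ restricts to $\Psi_0$. Thus, for $k\geq0$,
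\begin{equation}\label{eq:bdry}
\Rel_\Xi(\Psi^{k+1})=\sum_{\Lambda\circ\Xi'=\Xi}\Rub_\Lambda(\Psi_0^k)*\Rel_{\Xi'}(1).
\end{equation}

\subsubsection*{Localization}
For a layer $\Theta$, let $S_\Theta$ be the exterior product over $v\in\Theta$ of the classes
\begin{equation}\label{eq:S}
S_v=\begin{cases}
\prod_{h\in\HE_m(v)}(t-p_h)\cdot H_v,& v\text{ stable},\\[2pt]
[D]/d,& v\text{ trivial, with weights }\pm d.
\end{cases}
\end{equation}

\begin{prop}\label{prop:loc}
For $r\gg1$,
\begin{equation}\label{eq:loc}
Z_\Theta(1)=S_\Theta+\sum_{\Theta'\circ\Lambda=\Theta}S_{\Theta'}*\Rub_\Lambda\Big(\frac1{-t-\Psi_0}\Big).
\end{equation}
The first term is the contribution of the fixed maps with unexpanded target. The other terms come from the fixed maps whose rubber part has type $\Lambda$.
\end{prop}

\begin{proof}
This is relative virtual localization \cite[Theorem 3.6]{GV}, worked out for $(P_{D_0,r},D_\infty)$ in \cite[Section 3]{JPPZ2}. We recall the factors to check the normalization.

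A fixed map consists of a fixed map to $P_{D_0,r}$ and, if the target is expanded, a rubber map. Each connected component of the first part defines a graph $v$ of type $0$. It contains one totally ramified cover of a fiber for each $h\in\HE_n(v)$, of degree $d_h$. If $v$ is stable, these covers are attached to a point of $\bM_v(\cD_0)$. Otherwise balancing forces $v$ to be trivial, and the component is a single cover.

A cover of degree $d$ has $d$ automorphisms. It has no moving deformations or obstructions, because the pullback of $T_{P_{D_0,r}/D}(-\log D_\infty)$ has degree $d/r<1$. A trivial vertex therefore gives $[D]/d$. At a stable vertex, gluing and smoothing the node $h$ gives $rd_h/(t-p_h)$. The normal direction to $\cD_0$ gives the Euler class of $-R\pi_*\mathcal L_r$ with weight $t/r$. The total for $v$ is
\[
\prod_{h\in\HE_n(v)}\Big(\frac1{d_h}\cdot\frac{rd_h}{t-p_h}\Big)\sum_{j\geq0}\Big(\frac tr\Big)^{g(v)-1+|\HE_\infty(v)|-j}\kappa_j(v)=r^{-|\HE_m(v)|}S_v .
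\]
These powers of $r$ cancel the prefactor in \eqref{eq:Z}. A rubber part attached at $\ell$ nodes gives $d_1\cdots d_\ell/(-t-\Psi_0)$, and numbering the nodes accounts for the factor $1/\ell!$.
\end{proof}

\subsection{The two definitions agree}\label{sec:match}

We now deduce Theorem \ref{thm:main} from Theorem \ref{thm:HH}, which states that
\begin{equation}\label{eq:key}
H_v=\Rub_v\Big(\frac1{t-\Psi_\infty}\Big)+O(r)
\end{equation}
for every stable $v$. The proof of \eqref{eq:key} in Section \ref{sec:HH} does not use Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute \eqref{eq:loc} into \eqref{eq:deg}. By associativity, the normalized orbifold cycle is the coefficient of $t^0$ in
\[
\sum_{\Theta\circ\Xi=\Gamma}S_\Theta*\bigg(\Rel_\Xi(1)+\sum_{\Lambda\circ\Xi'=\Xi}\Rub_\Lambda\Big(\frac1{-t-\Psi_0}\Big)*\Rel_{\Xi'}(1)\bigg).
\]
By \eqref{eq:bdry}, the inner sum is $\Rel_\Xi\big(\Psi/(-t-\Psi)\big)$. Hence
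\begin{equation}\label{eq:exact}
r^{\rho_-}\tau_*[\bM_\Gamma(X_{D,r})]^\vir=\bigg[\sum_{\Theta\circ\Xi=\Gamma}S_\Theta*\Rel_\Xi\Big(\frac t{t+\Psi}\Big)\bigg]_{t^0}.
\end{equation}
On the right, only the classes $H_v$ depend on $r$. By \eqref{eq:key}, the right side is a polynomial in $r$.

We compute its constant term. For stable $v$, equations \eqref{eq:Cv}, \eqref{eq:S} and \eqref{eq:key} give
\[
\prod_{h\in\HE_n(v)}d_h\cdot S_v=\Rub_v\big(C_v(t)\big)+O(r).
\]
For trivial $v$ we have $d\cdot S_v=[D]$. These two identities use up the factor $d_1\cdots d_\ell$ in the definition of $*$.

Given $(\Theta,\Xi)$, delete each trivial vertex of $\Theta$, and transfer the label of its $0$-root to the root of $\Xi$ to which it was joined. Declare that root to be of marking type. The result is a graph $\fG\in\mathcal B_\Gamma$ with $\Gamma^\infty=\Xi$, together with a numbering of the $\ell$ roots of $\Gamma^\infty$. This construction is reversible. The pair $(\Theta,\Xi)$ contributes
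\[
\frac1{\ell!}(\mathfrak t_\fG)_*\big(C_\fG\cap[\bM_\fG]^\vir\big)
\]
to the constant term. Since $\fG$ is connected, $\Aut(\fG)$ acts freely on the numberings. So $\fG$ arises from $\ell!/|\Aut(\fG)|$ pairs, and the constant term is $\mathfrak c_\Gamma(X/D)$.
\end{proof}

\begin{ex}
Let $X=\Pp^1$, let $D$ be a point, and take $g=n=1$, $\beta=0$, $\rho=0$. The sum \eqref{eq:exact} has two terms. The one with $\Theta=\emptyset$ is the relative cycle, which has degree $1$ over $\bM_{1,1}$. The one with $\Xi=\emptyset$ is $\kappa_0(v)=r[\bM_{1,1}]$. The total degree $r+1$ is the rank of the orbifold cohomology of $X_{D,r}$, as it should be.
\end{ex}

\subsection{The partial CohFT}

For completeness we recall how this consequence is drawn in \cite{FWY}. Let $\HH=\bigoplus_{i\in\Z}\HH_i$, with $\HH_0=H^*(X)$ and $\HH_i=H^*(D)$ for $i\neq0$. Pair $\HH_i$ with $\HH_{-i}$ by integration over $X$ or $D$. Classes $\alpha_k\in\HH_{i_k}$, $1\le k\le m$, with $\sum i_k=\int_\beta D$ determine a type $\Gamma$ of genus $g$ and class $\beta$. Define $\Omega_{g,m,\beta}(\alpha_1,\dots,\alpha_m)\in H^*(\bM_{g,m})$ as the pushforward of $\prod_k\ev_k^*\alpha_k\cap\mathfrak c_\Gamma(X/D)$. It is zero by definition if $\sum i_k\neq\int_\beta D$.

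\begin{cor}
The classes $\sum_\beta q^\beta\Omega_{g,m,\beta}$ form a partial CohFT in the sense of \cite{LRZ}. That is, they satisfy the symmetry, unit and metric axioms, and the gluing axiom for separating nodes.
\end{cor}

\begin{proof}
The orbifold classes of $X_{D,r}$ satisfy these axioms, with the pairing $\frac1r\int_D$ between opposite twisted sectors \cite{CR,AGV}. Fix $\beta$ and the insertions, multiply by $r^{\rho_-}$, and take $r\gg1$. The symmetry and unit axioms are unchanged. In the metric axiom, $r^{\rho_-}$ cancels the factor $1/r$.

At a separating node, each splitting $\beta=\beta_1+\beta_2$ forces contact orders $i$ and $-i$ on the two branches, with $i$ independent of $r$. If $i=0$, no power of $r$ appears. If $i\ne0$, the inverse pairing supplies a factor $r$, and exactly one branch is a new negative root. So the normalized orbifold classes satisfy the gluing axiom for the pairing of $\HH$. They are polynomials in $r$ by Theorem \ref{thm:main}, and we take constant terms.
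\end{proof}

\section{Hurwitz--Hodge classes and DR-cycles}\label{sec:HH}

In this section $D$ is any smooth projective variety and $L$ is any line bundle on it. Let $v$ be a stable graph of type $0$, of genus $g$.

\begin{thm}[{\cite[Theorem 4.1]{FWY}}]\label{thm:HH}
The class $H_v$ is a polynomial in $r$ for $r\gg1$, and its constant term is
\[
\tau_*\Big(\frac1{t-\Psi_\infty}\cap[\bM_v^\sim(D)]^\vir\Big).
\]
\end{thm}

Multiplying by $\prod_{h\in\HE_\infty(v)}(1-p_h/t)$ gives the form stated in \cite{FWY}. Comparing coefficients of $t$ in that form gives the following.

\begin{cor}\label{cor:HH}
For every $j$, the class $r^{j-g+1}\kappa_j(v)$ is a polynomial in $r$. Its constant term is $0$ if $j<g$, and is $\Rub_v\big(c(j-g)\big)$ if $j\geq g$.
\end{cor}

\subsection{Exponents of $r$ and $t$}

We use the following consequence of Grothendieck--Riemann--Roch.

\begin{prop}[{\cite[Corollary 11]{JPPZ2}}]\label{prop:JPPZ}
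For every $j\geq0$, the class $\hat c_j=r^{2j-2g+1}\kappa_j(v)$ is a polynomial in $r$ for $r\gg1$.
\end{prop}

The reference works with $r$th roots of $f^*L(-\sum a_ix_i)$, where the $a_i$ are the weights. Replacing a negative weight $-d_h$ by $r-d_h$ multiplies the total Chern class of $-R\pi_*$ by $1-p_h/r$. This changes $\hat c_j$ only by $O(r)$, so the choice does not matter.

In terms of these classes, \eqref{eq:H} reads
\begin{equation}\label{eq:Hhat}
H_v=\prod_{h\in\HE_\infty(v)}\frac1{1-p_h/t}\;\sum_{j\geq0}\hat c_j\,r^{g-j}\,t^{g-j-1}.
\end{equation}
So Proposition \ref{prop:JPPZ} still allows poles at $r=0$, coming from the terms with $j>g$. What it does give is a bound on exponents.

Call a Laurent polynomial in $r$ and $t$, with cycle classes as coefficients, \emph{positive} if every monomial $r^at^b$ in it has $a>b$. Three facts are immediate.
\begin{enumerate}
\item[(P1)] $H_w$ is positive for every stable $w$, by \eqref{eq:Hhat}.
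\item[(P2)] Exterior products of positive classes are positive. So is the exterior product, or the $*$-product, of a positive class with a polynomial in $t^{-1}$ that does not depend on $r$.
\item[(P3)] In a positive class, the coefficient of $t^b$ is $O(r)$ for every $b\geq0$.
\end{enumerate}

\subsection{The cotangent line on the fixed loci}

Neither side of Theorem \ref{thm:HH} depends on the types of the $\infty$-roots. We therefore take them all to be of node type, and set
\[
M=\bM_v(P_{D_0,r},D_\infty).
\]
In the universal expanded target over $M$, the relative divisor $D\times M$ has conormal bundle $L\boxtimes\LL$, where $\LL$ is the cotangent line of the target. The torus acts on this bundle. We give $L$ the trivial linearization, which makes $\LL$ equivariant, and put $\Psi^\eq=c_1^{\C^*}(\LL)$.

\begin{lem}\label{lem:psi}
On the fixed locus with unexpanded target, $\Psi^\eq$ restricts to $t$. On every other fixed locus it restricts to the class $\Psi_\infty$ of the rubber part.
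\end{lem}

\begin{proof}
If the target is not expanded, the relative divisor is $D_\infty\subset P$. Its conormal bundle is $L$ with weight $t$, so $\LL$ is trivial with weight $t$.

If the target is expanded, the relative divisor is the divisor $D_\infty$ of the rubber, so $\LL=\LL_\infty$. At a fixed point, a finite cover of the torus acts on the expanded target and preserves the map. By stability, only finitely many dilations of the rubber preserve the rubber map. The torus therefore acts trivially on the rubber, and $\LL$ has weight $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HH}}

Fix $k\geq0$ and apply localization to $(\Psi^\eq)^k\cap[M]^{\vir,\eq}$. Since $v$ has no roots of marking type, $S_v=H_v$. Proposition \ref{prop:loc} and Lemma \ref{lem:psi} give
\begin{equation}\label{eq:ins}
Z_v\big((\Psi^\eq)^k\big)=t^kH_v+\sum_{\Theta\circ\Lambda=v}S_\Theta*\Rub_\Lambda\Big(\frac{\Psi_\infty^k}{-t-\Psi_0}\Big).
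\end{equation}
Multiply by $t$ and take the coefficient of $t^0$. The left side gives $0$, by \eqref{eq:Z}. The first term on the right gives $[H_v]_{t^{-k-1}}$. In the remaining terms the rubber factor becomes
\[
-\Rub_\Lambda\Big(\frac{\Psi_\infty^k}{1+\Psi_0/t}\Big),
\]
which is a polynomial in $t^{-1}$ and does not depend on $r$. There are two cases.

Suppose that $\Theta$ has a stable vertex. Then $S_\Theta$ is a product of at least one class $H_w$ and some constant classes $[D]/d$. By (P1) and (P2), the whole term is positive. By (P3), its coefficient of $t^0$ is $O(r)$.

Suppose that $\Theta$ has no stable vertex. Then it has one trivial vertex for each of the $\ell\geq0$ positive roots of $v$, and $\Lambda$ is a copy of $v$. There are $\ell!$ such terms, one for each numbering. The factor $1/(d_1\cdots d_\ell)$ in $S_\Theta$ cancels the product $d_1\cdots d_\ell$ in $*$. Together these terms give $-\Rub_v(\Psi_\infty^k)$.

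We conclude that
\[
[H_v]_{t^{-k-1}}=\Rub_v(\Psi_\infty^k)+O(r)\qquad\text{for all }k\geq0.
\]
For $b\geq0$ we have $[H_v]_{t^b}=O(r)$, by (P1) and (P3). The powers of $t$ in $H_v$ lie in a finite range independent of $r$. Summing over them gives
\[
H_v=\sum_{k\geq0}t^{-k-1}\Rub_v(\Psi_\infty^k)+O(r)=\Rub_v\Big(\frac1{t-\Psi_\infty}\Big)+O(r).
\]
This proves Theorem \ref{thm:HH}, and with it Theorem \ref{thm:main}.\qed

\section{Cycle relations}

Let $P_v^j\in A_*(B_v)$ be the codimension $j$ part of Pixton's class with target $(D,L)$ and the discrete data of $v$ \cite[Section 0.6]{JPPZ2}. By \cite[Corollary 11]{JPPZ2}, it is the constant term of $\hat c_j$. As in \cite[Section 5]{FWY}, we recover the relations of Clader--Janda \cite{CJ} and Bae \cite{Bae}.

\begin{cor}
If $j>g$, the polynomial $\hat c_j$ is divisible by $r^{j-g}$. In particular, $P_v^j=0$.
\end{cor}

\begin{proof}
We have $\hat c_j=r^{j-g}\cdot r^{j-g+1}\kappa_j(v)$, and the second factor is a polynomial in $r$ by Corollary \ref{cor:HH}.
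\end{proof}

\end{document}
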